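\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm d}

\title{Random access with logarithmic weights\\ on an arbitrary interference graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodes of a graph share a radio channel through a random access algorithm. A node with $x$ pending requests uses the weight $a\log(1+x)$, so that it keeps the channel for a time of order $x^a$, and it knows nothing about the other queues. We prove that on every finite graph this algorithm is maximally stable when $a$ is below a positive threshold depending only on the graph. The mean number of requests at load $\rho$ is then polynomial in $1/(1-\rho)$, which no weight of smaller order can achieve. We also prove a heavy traffic limit theorem for the invariant distribution on general graphs. The queues may live on different powers of $1/(1-\rho)$: on a saturated tree, the exponent of a node is its degree divided by $a$. Finally, fast mixing of the schedule is shown not to imply maximal stability. There are graphs with $n$ nodes, at most three of which can transmit simultaneously, whose threshold is exponentially small in $n$.
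\end{abstract}

\section{Introduction}

A wireless network is represented here by a finite graph $G$ on a set $V$ of $n$ nodes. Each node has a queue of requests, and two neighbors cannot transmit at the same time. The set of active nodes, the \emph{schedule}, therefore belongs to the family $\cS$ of independent sets of $G$. At the instants of a Poisson process with rate one, a node with $x$ requests listens to the channel. If none of its neighbors is active, it becomes or remains active with probability $h(x)/(1+h(x))$; in all other cases it is inactive. If the queue lengths were frozen at $(q_i)$, the equilibrium probability of a schedule $s$ would be proportional to
\[
\prod_{i\in s}h(q_i)=\exp\Bigl(\sum_{i\in s}\log h(q_i)\Bigr).
\]
The function $\log h$ is called the weight. This paper deals with logarithmic weights,
\begin{equation}\label{h}
h(x)=(1+x)^a,\qquad a>0.
\end{equation}

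\subsection{Maximal stability}

Let $\Lambda$ be the convex hull of the indicator vectors of the schedules. The load $\rho$ of a vector $\lambda$ of arrival rates is the smallest $t$ such that $\lambda\in t\Lambda$. An algorithm is \emph{maximally stable}, or throughput optimal, if the network is ergodic whenever $\rho<1$. The centralized maximum weight policy of Tassiulas and Ephremides~\cite{TE} has this property, and so does its version with logarithmic weights; see Shah and Wischik~\cite{SW}. The algorithm~\eqref{h} is a distributed and randomized form of the latter. Two approaches have led to distributed algorithms with maximal stability.

\medskip\noindent
(a) \emph{Tuned activity factors.} If $\rho<1$, there is a unique vector $\varphi(\lambda)$ of constants which, used in place of the $h(q_i)$, give each node a capacity equal to its arrival rate. Jiang and Walrand~\cite{JW} adjust the parameters of the nodes towards such a vector by using measurements of the traffic.

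\medskip\noindent
(b) \emph{Queue-based activity factors.} Rajagopalan et al.~\cite{RSS} and Shah and Shin~\cite{SS} prove maximal stability for the weight $\log\log(e+x)$. Ghaderi and Srikant~\cite{GS} reach weights $\log(1+x)/g(x)$, where $g$ tends to infinity. In these works the nodes also use an estimate of the largest queue in the network. Shah et al.~\cite{SST} replace it by estimates obtained by listening to the neighbors. Logarithmic weights are treated by Ni et al.~\cite{NTS} under the assumption that the schedule is at equilibrium at all times.

\subsection{The choice of the function $h$}

Slowly growing weights are costly. Bouman et al.~\cite{BBL} show that the mean number of requests in a clique with load $\rho$ is at least $h^{-1}(c/(1-\rho))$. This bound is exponential in $1/(1-\rho)$ for the weight $\log\log$, and larger than any power for a weight $o(\log x)$. Polynomial queue lengths thus require a weight of at least logarithmic order. In the other direction, Ghaderi et al.~\cite{GBW} exhibit, for a closely related model, a network with six nodes which is not maximally stable when $h$ grows like $x^a$ with $a>1$.

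This leaves the question of whether, on a given graph, some $a>0$ is compatible with maximal stability. The answer is positive for special topologies such as complete graphs; see Castiel et al.~\cite{CBMSW}. To our knowledge it has remained open for general graphs.

\subsection*{Fluid limits and the problem of small queues}

Let $m$ be the largest size of a schedule. When the queues are of order $N$, the schedule mixes in a time of order at most $N^{am}$, which is negligible on the fluid time scale $t\mapsto Nt$ if $am<1$. An informal argument of~\cite{GBW} suggests that this \emph{fast mixing} condition implies maximal stability, and making it rigorous is described there as a major challenge. For small $a$, Castiel~\cite{Cas} identifies the fluid limit on a general graph up to the first time one of its coordinates vanishes.

The difficulty after that time is apparent in the work of Robert and V\'eber~\cite{RV}, which is our starting point. They study two nodes sharing a resource in proportion to $\log(1+q_i)$, so that in their model the logarithm plays the role of $h$. They find that a queue which vanishes on the fluid scale can be of order $N^\alpha$ with $0<\alpha<1$, and that it continues to affect the other queue. The same power relation holds at equilibrium in heavy traffic. Their scaling analysis is extended to star networks in~\cite{RV2}. Intermediate powers of $N$ also occur for the algorithm~\eqref{h}, with a further complication. A queue of order $N^{a}$ may change as quickly as the schedule, while its weight is a positive fraction of the largest weight. The schedule then need not be close to its frozen equilibrium.

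\subsection*{Outline of the paper}

The results are described in Section~\ref{Pres}, and the Markov process is defined in Section~\ref{Model}. Section~\ref{Sched} estimates the occupation measure of the schedule without any separation of time scales. A Lyapunov function adapted to this estimate is built in Section~\ref{Lyap}. It gives maximal stability in Section~\ref{Stab} and the heavy traffic limit in Section~\ref{Heavy}. Section~\ref{Unst} constructs unstable networks with fast mixing.

\section{Presentation of results}\label{Pres}

\subsection{The general picture}

Let $Q=(Q_i)$ denote the queue lengths at equilibrium.

\medskip\noindent
(a) \emph{Stability.} Theorem~\ref{thstab} gives, for every graph $G$, constants $a_0(G)>0$ and $\kappa(G)$ such that the algorithm is maximally stable for $a\le a_0(G)$, and
\[
c\,(1-\rho)^{-1/a}\le 1+\sum_{i\in V}\E(Q_i)\le C\,(1-\rho)^{-\kappa(G)/a}.
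\]
One value of $a$ serves for all arrival rates, and each node uses only its own queue length.

\medskip\noindent
(b) \emph{Heavy traffic.} Theorem~\ref{thheavy} shows that the queues find the activity factors of Jiang and Walrand by themselves. If the numbers $\log\varphi_i(\lambda)$ are of the same order as $\rho\to1$, and if $a$ is small enough, then
\[
Q_i/\varphi_i(\lambda)^{1/a}\longrightarrow1
\]
in probability. Without the assumption on the $\log\varphi_i(\lambda)$, the relation holds on a logarithmic scale, with an error which vanishes with $a$. On a tree all of whose edges have load $\rho$, a node with degree $d$ has a queue of order $(1-\rho)^{-d/a}$; see Corollary~\ref{cortree}. These are counterparts, for networks, of the relation $L_1\sim L_2^{\alpha^*}$ of~\cite{RV}.

\medskip\noindent
(c) \emph{Fast mixing is not sufficient.} The fluid argument recalled above suggests that any $a<1/m$ should work. Theorem~\ref{thunst} shows that this is false. There are graphs with $m=3$ and $n=5k+8$ nodes on which the algorithm is not maximally stable for $a=6\cdot2^{-k}$.

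\medskip
The constant $a_0(G)$ comes from a compactness argument, and we do not obtain an explicit value for it. By (c), it cannot be bounded below by a function of $m$ or by an inverse power of $n$.

\subsection{An interaction of time scales}

Write $1+q_i=N^{y_i}$ and let $T=N^{4an}$. In a time interval of length $T$ the schedule has time to mix, and each exponent $y_i$ moves by $O(a)$ at most. The schedules in use therefore maximize $y\cdot s$ up to an error $O(a)$. The natural Lyapunov function $\sum_iq_i\log q_i/\log N$ has gradient close to $y$, so it only gives stability when $1-\rho$ exceeds a multiple of $a$. The networks of (c) show that this error can cause a real loss of capacity.

We use instead a function whose gradient is essentially an average of finitely many vectors $r$ close to $y$. They are chosen so that a schedule which is nearly optimal for $y$ is \emph{exactly} optimal for $r$. The error then disappears from the drift. The idea of approximating exponents by the slopes of finitely many affine functions, with a tolerance depending on the slope, comes from chemical reaction networks. It is used in the proof of the persistence conjecture by OpenAI~\cite{OAI} and, for stochastic reaction networks, by Peng et al.~\cite{Peng}; see also the earlier constructions of Craciun~\cite{Cra}. Lemma~\ref{labels} is an adaptation of this device, and is proved in full in the form needed here.

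\section{The stochastic model}\label{Model}

A schedule is identified with its indicator vector, and $M\ge2$ is the cardinality of $\cS$. We write $|\cdot|$ and $\|\cdot\|$ for the $\ell^1$ and $\ell^\infty$ norms. The arrival rates are $\lambda\in(0,1)^V$, and $h$ is given by~\eqref{h}. The state of the network is the irreducible Markov process $X(t)=(Q(t),\sigma(t))$ on $\N^V\times\cS$ whose transitions from $(q,s)$ are
\[
\begin{array}{lll}
q\to q+e_i & \text{at rate }\lambda_i,&\\
q\to q-e_i & \text{at rate }1,& \text{if } i\in s\text{ and }q_i>0,\\
s\to s\cup\{i\} & \text{at rate }h(q_i)/(1+h(q_i)),& \text{if } i\notin s\text{ and }s\cup\{i\}\in\cS,\\
s\to s\setminus\{i\} & \text{at rate }1/(1+h(q_i)),& \text{if } i\in s.
\end{array}
\]
This is the model of~\cite{Cas,CBMSW}. Its generator is denoted by $\Omega$. When it is ergodic, $X=(Q,\sigma)$ has the invariant distribution. Unless otherwise stated, the constants $c,C>0$ and the meaning of ``$N$ large'' depend only on $G$ and $a$.

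For $y\in\R^V$, the maximal weight and the \emph{deficit} of a schedule are
\[
W(y)=\max_{s\in\cS}y\cdot s,\qquad D_y(s)=W(y)-y\cdot s.
\]
Since $D_y(s)=\max_{s'}y\cdot(s'-s)$, one has
\begin{equation}\label{lip}
|D_y(s)-D_r(s)|\le n\|y-r\|.
\end{equation}
For $\varphi\in(0,\infty)^V$, put
\[
\varphi^s=\prod_{i\in s}\varphi_i,\qquad Z(\varphi)=\sum_{s\in\cS}\varphi^s,\qquad \pi_\varphi(s)=\frac{\varphi^s}{Z(\varphi)}.
\]
If $\rho<1$, then $\lambda$ is interior to $\Lambda$, and there is a unique $\varphi=\varphi(\lambda)$ with $\sum_s\pi_\varphi(s)s=\lambda$. This is a standard property of exponential families; see~\cite{JW} or Wainwright and Jordan~\cite{WJ}.

For $T\ge1$, let $\zeta_T$ be the minimum of $T$ and of the first time at which some queue has made more than $3T$ jumps. A queue jumps at rate at most $2$, so Chernoff's bound gives, for every initial state $x$,
\begin{equation}\label{chern}
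\P_x(\zeta_T<T)\le ne^{-T/5}.
\end{equation}

\subsection*{Relations at equilibrium}

If the process is ergodic and $f$ is a nonnegative function whose jumps are bounded, then
\begin{equation}\label{zero}
\E(\Omega f(X))=0.
\end{equation}
Indeed, this holds for $f\wedge R$, and one lets $R\to\infty$ by dominated convergence.

\begin{proposition}\label{equil}
Assume that the process is ergodic. Then $\rho<1$. Let $w\in\R_+^V$ satisfy $W(w)=1$, put $\eps=1-w\cdot\lambda$, and let $\Delta$ be the smallest positive value of $D_w$. Then
\[
w_i(\E(\sigma_i)-\lambda_i)\le\eps,\qquad \P(w\cdot\sigma<1)\le\frac{\eps}{\Delta},\qquad
\E\Bigl(\one_{\{w\cdot\sigma=1\}}\sum_{i:\,w_i>0}\frac{\sigma_i}{1+h(Q_i)}\Bigr)\le\frac{n\eps}{\Delta}.
\]
\end{proposition}

\begin{proof}
Relation~\eqref{zero} gives $\lambda_i=\P(\sigma_i=1,Q_i>0)<\E(\sigma_i)$ for every $i$, hence $\rho<1$. The first two bounds follow from the identity $\eps=\E(D_w(\sigma))+w\cdot(\E(\sigma)-\lambda)$. The last expectation is the rate at which the schedule leaves $\{s:w\cdot s=1\}$. It equals the rate at which it enters this set, which is at most $n\P(w\cdot\sigma<1)$.
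\end{proof}

\section{The time scale of the schedule}\label{Sched}

The following lemma compares the occupation measure of the schedule with a product measure. It only requires bounds on the transition rates, which may fluctuate arbitrarily fast.

\begin{lemma}\label{flux}
Let $\cT\subset\cS$ be connected by additions and removals of single nodes. Let $\varphi\in[1,\infty)^V$, $K\ge1$, and let $\zeta\le T$ be a stopping time. Assume that on $[0,\zeta)$ the schedule never jumps from $\cT$ to its complement, and that $h(Q_i(t))/\varphi_i\in[1/K,K]$ for each node $i$ belonging to a schedule of $\cT$. Then the quantities
\[
u(s)=\frac1{T\varphi^s}\,\E_x\int_0^\zeta\one_{\{\sigma(t)=s\}}\diff t
\]
satisfy
\[
\max_{\cT}u\le K^{2M}\Bigl(\min_{\cT}u+\frac{2M}{T\min_{s\in\cT}\varphi^s}\Bigr).
\]
\end{lemma}

\begin{proof}
The idea is to balance the jumps across the level sets of $u$. For $s$ and $s'=s\cup\{i\}\ne s$ in $\cT$, put
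\[
\chi(s,s')=\chi(s',s)=\frac{\varphi^s\varphi_i}{1+\varphi_i}\ge\frac{\varphi^s}{2}.
\]
Before $\zeta$, the rate of a jump from $s\in\cT$ to an adjacent $s'\in\cT$ is within a factor $K$ of $\chi(s,s')/\varphi^s$. The mean number of such jumps in $[0,\zeta]$ is thus within a factor $K$ of $Tu(s)\chi(s,s')$.

Order the elements of $\cT$ so that $u_1\ge u_2\ge\cdots$. Let $A\neq\cT$ consist of the first $j$ of them, and let $\chi_A$ be the sum of the $\chi(s,s')$ over adjacent pairs with $s\in A$ and $s'\in\cT\setminus A$. By connectedness, $\chi_A\ge\min_{\cT}\varphi^s/2$. Up to time $\zeta$, the jumps from $A$ to $\cT\setminus A$ alternate with the jumps in the opposite direction. Hence $K^{-1}Tu_j\chi_A\le KTu_{j+1}\chi_A+1$, and so
\[
u_j\le K^2u_{j+1}+\frac{2K}{T\min_{\cT}\varphi^s}.
\]
The lemma follows by iteration.
\end{proof}

In Sections~\ref{Sched} to~\ref{Heavy}, $N$ is a large real parameter and
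\[
T=N^{4an},\qquad \cQ_N=\{q\in\N^V:1+\|q\|\le N\},\qquad y_i=y_i(q)=\frac{\log(1+q_i)}{\log N}.
\]
We write $h(q)$ for the vector $(h(q_i))$. For a state $x$ with queue vector $q$, define
\[
\nu_x(s)=\frac1T\int_0^T\P_x(\sigma(t)=s)\diff t,\qquad \mu(x)=\frac{\E_x(Q(T))-q}{T}.
\]

\begin{proposition}\label{occ}
Assume that $8aM\le1$. For $N$ large, $q\in\cQ_N$ and $s\in\cS$,
\begin{equation}\label{rough}
\Bigl|\frac{\log\nu_x(s)}{a\log N}+D_y(s)\Bigr|\le9anM.
\end{equation}
If in addition $1+q_i\ge N^{7an}$ for all $i$, then
\begin{equation}\label{fine}
|\nu_x(s)-\pi_{h(q)}(s)|\le CN^{-3an}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{flux} with $\cT=\cS$, $\zeta=\zeta_T$ and $\varphi=h(q)$. Here $Z=Z(\varphi)\le MN^{an}$. By~\eqref{chern}, the sum $\sum_su(s)\varphi^s$ lies in $[1-ne^{-T/5},1]$. Therefore $Z\min u\le1$ and $Z\max u\ge1-ne^{-T/5}$. Moreover $|\nu_x(s)-u(s)\varphi^s|\le ne^{-T/5}$. It follows that
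\[
K^{-2M}-CN^{-3an}\le\frac{\nu_x(s)}{\pi_{h(q)}(s)}\le K^{2M}(1+CN^{-3an}).
\]
Before $\zeta_T$ a queue moves by at most $3T$, so $K=(1+3T)^a$ is always admissible. For this choice $K^{2M}\le CN^{8a^2nM}\le CN^{an}$, and the error term in the lower bound is negligible. Since $\pi_{h(q)}(s)N^{aD_y(s)}\in[1/M,1]$, we obtain~\eqref{rough}. Under the additional assumption one can take $K=1+CN^{-3an}$, which gives~\eqref{fine}.
\end{proof}

The mean velocity satisfies $\|\mu(x)\|\le1$ and
\begin{equation}\label{vel}
\mu(x)=\lambda-\sum_s\nu_x(s)s+\iota(x),
\end{equation}
where $\iota_i(x)\ge0$ is the mean fraction of $[0,T]$ during which node $i$ is active and empty. By~\eqref{chern}, $\iota_i(x)\le ne^{-T/5}$ when $q_i>3T$. Finally, if $f$ has a $B$-Lipschitz gradient, Taylor's formula gives
\begin{equation}\label{taylor}
\bigl|\E_xf(Q(T))-f(q)-T\,\nabla f(q)\cdot\mu(x)\bigr|\le CBT^2.
\end{equation}

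\section{A Lyapunov function}\label{Lyap}

This section is deterministic and does not involve $a$. No continuity is assumed for the tolerance $\omega$ below.

\begin{lemma}\label{labels}
Let $I$ be a finite set, $b\ge0$ and $\omega:[0,b]^I\to(0,\infty)$. There exist $\beta>0$, a finite set $\cR\subset[0,b]^I$ containing $0$ and $b\one$, and functions $c_r(N)$, $r\in\cR$, with the following properties.
\begin{enumerate}
\item[(i)] Each $c_r(N)$ is a finite sum of powers $N^\theta$ with $0<\theta<b$, and $c_0=0$.
\item[(ii)] Suppose that, along a sequence $N\to\infty$, the vectors $x=x(N)\in[1,\infty)^I$ satisfy $\log x_i/\log N\to y_i\in[0,b]$ for $i\in I$, and that $r\in\cR$ satisfies
\begin{equation}\label{near}
r\cdot x-c_r(N)\ge\max_{\tilde r\in\cR}\bigl(\tilde r\cdot x-c_{\tilde r}(N)\bigr)-N^\beta.
\end{equation}
Then $\|r-y\|<\omega(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is by induction on the cardinality $p$ of $I$. The cases $p=0$ and $b=0$ are trivial. A nonzero vector of $\cR$ will be described by its largest coordinate $t$, the set $S$ on which this value is attained, and a vector on $I\setminus S$ given by the induction hypothesis.

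\smallskip\noindent
\emph{Vectors with a given largest coordinate.} Fix $t\in(0,b]$. We define thresholds
\[
0=\theta_{p+1}(t)<\theta_p(t)<\cdots<\theta_1(t)<t
\]
successively. Suppose that $\theta_{k+1}(t)$ is defined. For each $S\subset I$ with $k$ elements, apply the induction hypothesis on $[0,\theta_{k+1}(t)]^{I\setminus S}$ with the tolerance $r'\mapsto\omega(t\one_S,r')$. It gives a finite set $\cR_{t,S}$, functions $c^{t,S}_{r'}$ and an exponent $\beta_{t,S}$. Then choose $\theta_k(t)\in(\theta_{k+1}(t),t)$ such that
\begin{equation}\label{thr}
t-\theta_k(t)<\omega(t\one_S,r')\qquad\text{for all these }S\text{ and all }r'\in\cR_{t,S}.
\end{equation}

\smallskip\noindent
\emph{Choice of the largest coordinates.} Choose positive radii with $d(t)\le t-\theta_1(t)$ for $t>0$, $d(t)\le b-t$ for $t<b$, and $d(0)\le\omega(0)$. Extract a minimal finite cover of $[0,b]$ from the open intervals with center $t$ and radius $d(t)$. The points $0$ and $b$ belong only to their own intervals, so the centers are $0=t_0<t_1<\cdots<t_J=b$. By minimality, no interval contains another one, and consecutive intervals therefore overlap. We can thus increase $\theta_1(t_j)$, keeping it below $t_j$, so that
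\[
t_{j-1}<\theta_1(t_j)<t_{j-1}+d(t_{j-1}),\qquad 1\le j\le J.
\]
Let $\cR$ consist of $0$ and of the vectors $r=(t\one_S,r')$ with $t\in\{t_1,\dots,t_J\}$, $S\ne\emptyset$ and $r'\in\cR_{t,S}$. Such a vector determines $t$, $S$ and $r'$. If $S$ has $k$ elements, put
\[
c_r(N)=\sum_{l=1}^kN^{\theta_l(t)}+c^{t,S}_{r'}(N).
\]
By~\eqref{thr}, both $d(t)$ and $t-\theta_k(t)$ are less than $\omega(r)$. Take $\beta>0$ smaller than the finitely many $\beta_{t,S}$ and positive thresholds in use.

\smallskip\noindent
\emph{Verification of} (ii). Let $t=t_j$ be the largest coordinate of $r$. If $j<J$, the choice $\tilde r=t_{j+1}\one$ in~\eqref{near} gives
\[
(t_{j+1}-t_j)\sum_ix_i\le(p+1)N^{\theta_1(t_{j+1})}.
\]
Hence $y_i<t+d(t)$ for all $i$, and this is also true if $j=J$. This settles the case $r=0$.

Now let $r=(t\one_S,r')$, where $S$ has $k$ elements, and write $\theta_l=\theta_l(t)$. If $k<p$, the choice $\tilde r=t\one$ gives
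\begin{equation}\label{out}
(t-\theta_{k+1})\sum_{i\notin S}x_i\le(p+1)N^{\theta_{k+1}}.
\end{equation}
Thus $y_i\le\theta_{k+1}$ outside $S$. Since $r'$ satisfies~\eqref{near} within $\cR_{t,S}$, the induction hypothesis shows that $|r_i-y_i|<\omega(r)$ for $i\notin S$.

For $i\in S$, take $\tilde r$ equal to $t$ on $S\setminus\{i\}$ and to $0$ elsewhere. Then $c_{\tilde r}(N)=\sum_{l<k}N^{\theta_l}$, and therefore
\[
N^{\theta_k}-N^\beta\le b\Bigl(x_i+\sum_{l\notin S}x_l\Bigr).
\]
With~\eqref{out}, this implies $y_i\ge\theta_k$. So $y_i\in[\theta_k,t+d(t))$, and $|y_i-t|<\omega(r)$.
\end{proof}

The next proposition is a smooth version of this lemma.

\begin{proposition}\label{Phi}
For every $\omega:[0,1]^V\to(0,\infty)$ there exist a finite set $\cR\subset[0,1]^V$, a number $\eta\in(0,1/2)$, a constant $C$ and smooth functions $\Phi_N$ on $\R^V$ such that, for $N$ large:
\begin{enumerate}
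\item[(a)] $\bigl|\Phi_N(q)-|q|\bigr|\le CN^{1-\eta}$ for all $q\in\N^V$;
\item[(b)] $\nabla\Phi_N$ is $CN^{-\eta}$-Lipschitz, and $\nabla\Phi_N(q)=\sum_{r\in\cR}p_r(q)\,r$ for a probability vector $(p_r(q))$;
\item[(c)] if $q\in\cQ_N$ and $p_r(q)>1/N$, then $\|r-y(q)\|<\omega(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{labels} with $I=V$ and $b=1$. Choose $\eta\in(0,1/2)$ such that $\eta<\beta$ and $c_{\one}(N)=O(N^{1-\eta})$, and set
\[
\Phi_N(q)=N^\eta\log\sum_{r\in\cR}\exp\bigl(N^{-\eta}(r\cdot(\one+q)-c_r(N))\bigr).
\]
Let $p_r(q)$ be proportional to the term with index $r$. The Hessian of $\Phi_N$ is $N^{-\eta}$ times the covariance matrix of this distribution, which gives (b). Property (a) holds because $\one\in\cR$, $\cR\subset[0,1]^V$ and $c_r\ge0$. If $p_r(q)>1/N$, then $r$ satisfies~\eqref{near} for $x=\one+q$, since $N^\eta\log N\le N^\beta$. If (c) failed for arbitrarily large $N$, a subsequence along which $r$ is constant and $y(q)$ converges would contradict the lemma.
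\end{proof}

\section{Maximal stability}\label{Stab}

We can now prove the main result.

\begin{theorem}\label{thstab}
For every finite graph $G$ there exist $a_0=a_0(G)>0$ and $\kappa=\kappa(G)\ge1$ with the following property. If $0<a\le a_0$, the process $(X(t))$ is ergodic if and only if $\rho<1$, and in this case
\[
c\,(1-\rho)^{-1/a}\le1+\E|Q|\le C\,(1-\rho)^{-\kappa/a},
\]
where $c$ and $C$ depend only on $G$ and $a$.
\end{theorem}

\begin{proof}
We first show that $\Phi_N$ decreases at a rate close to $1-\rho$, or faster, on intervals of length $T$. On much longer intervals $\Phi_N$ can be replaced by the total number of requests, which does not depend on $N$.

For $r\in[0,1]^V$, let $g(r)$ be the smallest positive number among the $r_i$, the $1-r_i$ and the $D_r(s)$. Apply Proposition~\ref{Phi} with $\omega(r)=g(r)/(8n)$, and put
\[
\delta=\min_{r\in\cR}\omega(r),\qquad a_0=\frac{\delta\wedge\eta}{9nM},\qquad\kappa=\frac1\delta.
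\]
These quantities depend only on $G$. Fix $a\le a_0$ and let $\gamma=a\delta$. Then $T\le N^{(\delta\wedge\eta)/4}$ and $\gamma\le\eta/2$. Assume that $\eps=1-\rho>0$.

\smallskip\noindent
\emph{Step 1: an interval of length $T$.} Let $N$ be large and $N/4\le|q|\le3N/4$. Consider $r\in\cR$ such that $\|r-y\|<\omega(r)$. It has three properties.
\begin{itemize}
\item Since $\|y\|\ge1-C/\log N$, some $i$ satisfies $1-r_i<g(r)$, that is, $r_i=1$. Hence $W(r)\ge1$.
\item If $r_i>0$, then $y_i\ge g(r)-\omega(r)\ge7\delta$, so that $q_i>3T$.
\item If $D_r(s)>0$, then $D_y(s)\ge7g(r)/8\ge7\delta$ by~\eqref{lip}, so that $\nu_x(s)\le N^{-6a\delta}$ by~\eqref{rough}.
\end{itemize}
As $r\cdot\lambda\le\rho W(r)$, relation~\eqref{vel} yields
\[
r\cdot\mu(x)=r\cdot\lambda-W(r)+\sum_s\nu_x(s)D_r(s)+r\cdot\iota(x)\le-\eps+CN^{-\gamma}.
\]
The other elements of $\cR$ have $p_r(q)\le1/N$. By~\eqref{taylor},
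\begin{equation}\label{onewin}
\E_x\Phi_N(Q(T))-\Phi_N(q)\le T(-\eps+CN^{-\gamma}).
\end{equation}
For an arbitrary state, the left-hand side is at most $CT$.

\smallskip\noindent
\emph{Step 2: a longer interval.} For $|q|$ large, take $N=2|q|$ and $\tau=\tau(q)=T\lceil N^{1-\gamma}/T\rceil$, so that $N^{1-\gamma}\le\tau\le2N^{1-\gamma}$. By~\eqref{chern}, $|Q(t)|$ stays in $[N/4,3N/4]$ until time $\tau$, except with probability at most $ne^{-\tau/5}$. Sum~\eqref{onewin} over the $\tau/T$ consecutive intervals and use Proposition~\ref{Phi}(a). Since $N^{1-\eta}\le\tau N^{-\gamma}$, we obtain
\[
\E_x|Q(\tau)|-|q|\le\tau(-\eps+CN^{-\gamma}).
\]
The second moment of $|Q(\tau)|-|q|$ is at most $C\tau^2$. Consequently,
\begin{equation}\label{quad}
\E_x|Q(\tau)|^2-|q|^2\le\tau\bigl(-2\eps|q|+C(1+|q|)^{1-\gamma}\bigr)\le\tau\bigl(-\eps|q|+C\eps^{1-1/\gamma}\bigr).
\end{equation}
For the finitely many remaining $q$, put $\tau(q)=1$. Then~\eqref{quad} holds for all states, with a larger constant which does not depend on $\lambda$.

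\smallskip\noindent
\emph{Step 3: conclusion.} Let $t_0=0$, $\tau_j=\tau(Q(t_j))$ and $t_{j+1}=t_j+\tau_j$. For $t>0$, let $J$ be the first index such that $t_J\ge t$; it is at most $t+1$. Summing~\eqref{quad} gives
\[
\eps\,\E_x\sum_{j<J}\tau_j|Q(t_j)|\le|q|^2+C\eps^{1-1/\gamma}\,\E_x(t_J).
\]
Since $\tau(q)\le C(1+|q|)^{1-\gamma}$ and the arrivals are Poisson, $\E_x(t_J)=t+o(t)$. For the same reasons, the conditional mean of $\int_{t_j}^{t_{j+1}}|Q(u)|\diff u$ given the past at time $t_j$ is at most $C\tau_j(1+|Q(t_j)|)$. Therefore
\[
\limsup_{t\to\infty}\frac1t\int_0^t\E_x|Q(u)|\diff u\le C\eps^{-1/\gamma}.
\]
If the process were not ergodic, $|Q(t)|$ would tend to infinity in probability. It is thus ergodic, and Fatou's lemma gives the upper bound, since $1/\gamma=\kappa/a$.

The necessity of $\rho<1$ is part of Proposition~\ref{equil}. For the lower bound, which is of the type obtained in~\cite{BBL}, note that $\lambda/\rho$ lies on a facet of $\Lambda$ with equation $w\cdot s=1$, where $w\in\R_+^V$ belongs to a finite set. Proposition~\ref{equil} gives $\E(1/h(|Q|))\le C\eps$, and Jensen's inequality gives $(1+\E|Q|)^{-a}\le C\eps$.
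\end{proof}

\section{Heavy traffic regime}\label{Heavy}

In this section $\lambda$ runs through a sequence of arrival vectors such that $\rho<1$, $\rho\to1$ and the coordinates $\lambda_i$ are bounded away from $0$. We write $\varphi=\varphi(\lambda)$ and $\bar\varphi=\max_i\varphi_i$. Constants may now also depend on the lower bound of the $\lambda_i$ and on the number $\xi$ below.

\begin{theorem}[Heavy traffic limit]\label{thheavy}
For every finite graph $G$ and every $\xi\in(0,1)$ there exists $a_1(G,\xi)\in(0,a_0(G)]$ such that, for $0<a\le a_1(G,\xi)$ and every such sequence:
\begin{enumerate}
\item[(a)] with probability tending to $1$,
\[
\bigl|a\log(1+Q_i)-\log\varphi_i\bigr|\le\xi\log\bar\varphi\qquad\text{for all }i\in V;
\]
\item[(b)] if $\min_i\varphi_i\ge\bar\varphi^{\,2\xi}$ along the sequence, then $Q_i/\varphi_i^{1/a}$ converges in probability to $1$ for all $i\in V$.
\end{enumerate}
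\end{theorem}

\begin{proof}
Subtracting a suitable linear form from $\Phi_N$ gives a function which has a negative drift unless the exponents of the queues are close to the predicted ones. This proves (a), with an error probability which is a negative power of $N$. Under the assumption of (b) all queues are then large, and the sharper estimate~\eqref{fine} applies.

\smallskip\noindent
\emph{Step 1: choice of the parameters.} Let $w\cdot s=1$ be the equation of a facet containing $\lambda/\rho$. Then
\begin{equation}\label{epsZ}
1-\rho=\sum_s\pi_\varphi(s)D_w(s)\ge\pi_\varphi(\emptyset)=1/Z(\varphi).
\end{equation}
Thus $\bar\varphi\to\infty$, and eventually $1/(1-\rho)\le M\bar\varphi^{\,n}$. Put
\[
b=2n\kappa,\qquad N=\bar\varphi^{\,b/a},\qquad y^*_i=\frac{\log\varphi_i}{a\log N}.
\]
Theorem~\ref{thstab} gives $\E|Q|\le CN^{1/2}$, hence $\P(Q\notin\cQ_N)\le CN^{-1/2}$. Since $\lambda_i\le\varphi_i\le N^a$, the distance from $y^*$ to $[0,1]^V$ tends to $0$, and
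\begin{equation}\label{pimin}
\min_s\pi_\varphi(s)\ge cN^{-an}.
\end{equation}

For $v,r\in[0,1]^V$, let $g_v(r)$ be the smallest positive number among $1$, the $r_i$ and the $|D_r(s)-D_v(s)|$. For each $v$, apply Proposition~\ref{Phi} with
\[
\omega_v(r)=\frac{g_v(r)}{8n}\wedge\frac{\xi}{2b}.
\]
It gives $\cR_v$ and $\eta_v$; let $\delta_v$ be the minimum of $\omega_v$ on $\cR_v$. Cover $[0,1]^V$ by finitely many open balls with center $v$ and radius $\delta_v$. Choose $a_1\le a_0$ such that $9a_1nM\le\delta_v\wedge\eta_v$ for all these centers. This choice depends only on $G$ and $\xi$.

After splitting the sequence, we may assume that $\|y^*-v\|<\delta_v$ for a fixed center $v$, and we drop the index $v$ from the notation. Note that $\delta\wedge\eta\ge18an$. If $f$ is Lipschitz and has a $B$-Lipschitz gradient, then~\eqref{taylor} and stationarity give
\begin{equation}\label{stat}
\bigl|\E\bigl(\nabla f(Q)\cdot\mu(X)\bigr)\bigr|\le CBT.
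\end{equation}

\smallskip\noindent
\emph{Step 2: the exponents.} Let $q\in\cQ_N$, and let $r\in\cR$ satisfy $r\ne v$ and $\|r-y\|<\omega(r)$. As in the proof of Theorem~\ref{thstab}, $q_i>3T$ whenever $r_i>0$. Since $v\cdot\iota(x)\ge0$ and $\lambda=\sum_s\pi_\varphi(s)s$, relation~\eqref{vel} gives
\[
(r-v)\cdot\mu(x)\le\sum_s\bigl(D_r(s)-D_v(s)\bigr)\bigl(\nu_x(s)-\pi_\varphi(s)\bigr)+Ce^{-T/5}.
\]
We have $\log\pi_\varphi(s)/(a\log N)=-D_{y^*}(s)+o(1)$. By~\eqref{lip} and~\eqref{rough},
\[
\Bigl|\frac{\log(\nu_x(s)/\pi_\varphi(s))}{a\log N}+D_r(s)-D_v(s)\Bigr|\le\frac38\,g(r)+o(1)\le\frac{g(r)}2.
\]
Therefore $\nu_x(s)\le\pi_\varphi(s)/2$ if $D_r(s)>D_v(s)$, and $\nu_x(s)\ge2\pi_\varphi(s)$ if $D_r(s)<D_v(s)$. No term of the sum is positive. Since $r_i=D_r(\emptyset)-D_r(\{i\})$ and $r\neq v$, the functions $D_r$ and $D_v$ differ for at least one schedule. With~\eqref{pimin}, we obtain
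\[
(r-v)\cdot\mu(x)\le-cN^{-an}.
\]
Let $f(q)=\Phi_N(q)-v\cdot q$, and put $p_v=0$ if $v\notin\cR$. By Proposition~\ref{Phi}, for $q\in\cQ_N$,
\[
\nabla f(q)\cdot\mu(x)\le-cN^{-an}(1-p_v(q))+C/N.
\]
The left-hand side is bounded on the whole state space, so~\eqref{stat} yields
\[
\E\bigl((1-p_v(Q))\one_{\{Q\in\cQ_N\}}\bigr)\le CN^{an}\bigl(TN^{-\eta}+N^{-1/2}\bigr)\le CN^{-\eta/2}.
\]
The event $\mathcal E=\{Q\in\cQ_N,\ p_v(Q)\ge1/2\}$ thus satisfies
\begin{equation}\label{bad}
\P(\mathcal E^c)\le CN^{-\eta/2}\le CN^{-3an}.
\end{equation}
On $\mathcal E$, Proposition~\ref{Phi}(c) gives $\|y(Q)-v\|<\xi/(2b)$, hence $\|y(Q)-y^*\|<\xi/b$. This proves (a).

\smallskip\noindent
\emph{Step 3: the exact equivalents.} Under the assumption of (b), $y_i^*\ge2\xi/b$, so that $N^\delta\le1+Q_i\le N$ on $\mathcal E$. Let now $f$ be a function whose partial derivatives are
\[
\partial_if(q)=a\log\bigl(((1+q_i)\vee N^\delta)\wedge N\bigr)-\log\varphi_i.
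\]
Its gradient is bounded by $C\log N$ and is $N^{-\delta}$-Lipschitz. Put $R_s=\pi_{h(Q)}(s)/\pi_\varphi(s)$. On $\mathcal E$, the difference $\nabla f(Q)\cdot s-\log R_s$ does not depend on $s$. Hence, by~\eqref{fine} and~\eqref{vel}, on this event
\[
\nabla f(Q)\cdot\mu(X)=-\sum_s\pi_\varphi(s)(R_s-1)\log R_s+O(N^{-3an}\log N).
\]
The terms of the sum are nonnegative. Relations~\eqref{pimin}, \eqref{stat} and~\eqref{bad} give
\[
\E\bigl(\one_{\mathcal E}(R_s-1)\log R_s\bigr)\le CN^{-2an}\log N.
\]
Each $R_s$ therefore converges in probability to $1$, and so does $h(Q_i)/\varphi_i=R_{\{i\}}/R_\emptyset$.
\end{proof}

\subsection*{Some examples}

In the next two corollaries $\lambda=\rho\lambda^*$, where $\lambda^*$ is a fixed point of the boundary of $\Lambda$, and $a$ is below a positive constant depending only on $G$. The limits are in probability as $\rho\nearrow1$.

\begin{corollary}[A saturated tree]\label{cortree}
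Let $G$ be a tree with $n\ge2$ nodes and degrees $(d_i)$. If $\lambda^*\in(0,1)^V$ satisfies $\lambda^*_i+\lambda^*_j=1$ on every edge, then
\[
(1-\rho)^{d_i/a}\,Q_i\longrightarrow\bigl(\lambda_i^*(1-\lambda_i^*)^{d_i-1}\bigr)^{1/a}.
\]
\end{corollary}

\begin{proof}
The vector $\lambda^*$ is a convex combination of the two color classes of the tree, and its load is $1$. Consider the Markov field on the tree in which the pair $(s_i,s_j)$ on an edge equals $(1,0)$, $(0,1)$ and $(0,0)$ with probabilities $\lambda_i$, $\lambda_j$ and $1-\rho$. Its law is the product of the edge marginals divided by the product of the node marginals raised to the powers $d_i-1$; see~\cite{WJ}. This law is $\pi_\varphi$ with
\[
\varphi_i=\lambda_i(1-\lambda_i)^{d_i-1}(1-\rho)^{-d_i}.
\]
Theorem~\ref{thheavy}(b) applies with $\xi=1/(2n)$.
\end{proof}

Now let $\lambda^*$ be in the relative interior of a facet of $\Lambda$ with equation $w\cdot s=1$. The schedules of this facet span $\R^V$, and $\lambda^*$ is interior to the cone that they generate. By Birch's theorem, the map $\psi\mapsto\sum_{w\cdot s=1}\psi^ss$ is a homeomorphism from $(0,\infty)^V$ onto the interior of this cone. Let $\psi$ be the preimage of $\lambda^*$, let $\Delta$ be the smallest positive value of $D_w$, and put $A=\Delta\sum_{D_w(s)=\Delta}\psi^s$.

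\begin{corollary}[A single bottleneck]\label{corfacet}
If $w_i>0$ for all $i$, then
\[
(1-\rho)^{w_i/(a\Delta)}\,Q_i\longrightarrow\bigl(\psi_iA^{w_i/\Delta}\bigr)^{1/a}.
\]
\end{corollary}

\begin{proof}
Let $Z=Z(\varphi)$ and $\tilde\psi_i=\varphi_iZ^{-w_i}$, so that $\pi_\varphi(s)=\tilde\psi^sZ^{-D_w(s)}$. By~\eqref{epsZ}, $Z\to\infty$ and the schedules outside the facet have total probability at most $(1-\rho)/\Delta$. Hence $\sum_{w\cdot s=1}\tilde\psi^ss\to\lambda^*$, and $\tilde\psi\to\psi$. The identity in~\eqref{epsZ} now gives $1-\rho\sim AZ^{-\Delta}$. Thus $\varphi_i\sim\psi_i(A/(1-\rho))^{w_i/\Delta}$, and Theorem~\ref{thheavy}(b) applies with any $\xi<\min_iw_i/(2\|w\|)$.
\end{proof}

On a complete graph this gives $(1-\rho)^{1/a}Q_i\to(\lambda_i^*)^{1/a}$. This limit is the rest point of the differential equation obtained in~\cite{CBMSW} for the scaled process.

\section{Unstable networks with fast mixing}\label{Unst}

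This section shows that the threshold of Theorem~\ref{thstab} can be exponentially small in the number of nodes, even when the schedules have bounded size.

\begin{theorem}\label{thunst}
Let $k\ge36$ be even and $n=5k+8$. There is a graph with $n$ nodes, whose independent sets have at most three elements, with the following property. For every $a$ such that
\[
6\cdot2^{-k}\le a\le10^{-5}n^{-2},
\]
there is an arrival vector with $\rho<1$ for which $(X(t))$ is not ergodic.
\end{theorem}

\subsection{The network}

It is convenient to describe the complement of $G$, whose cliques are the schedules. Take disjoint cycles $P_0,\dots,P_k$ of length five, a node $v_j$ in each $P_j$, and a node $v'\in P_{k-1}\setminus\{v_{k-1}\}$. For $1\le j\le k$, join $v_{j-1}$ to all nodes of $P_j$. Add three nodes $v_{k+1}$, $\ell$, $z$ and the edges
\[
v_{k+1}v_k,\qquad v_{k+1}v',\qquad\ell v_{k+1},\qquad\ell v',\qquad\ell z.
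\]
The set $U=V\setminus\{\ell,z\}$ is called the \emph{core}. Let $\cF$ consist of the five edges of $P_0$, the triangles formed by $v_{j-1}$ and an edge of $P_j$ for $1\le j\le k$, and the pair $\{v_k,v_{k+1}\}$. Put $s^\circ=\{v',v_{k+1}\}$. The maximal schedules are the $n-2$ elements of $\cF$, together with $s^\circ\cup\{\ell\}$ and $\{\ell,z\}$. In particular, $M\le8n$.

Define $w\in\R_+^V$ by
\[
w_i=\frac13+\frac16\Bigl(-\frac12\Bigr)^j\ \text{ for }i\in P_j,\qquad w_{v_{k+1}}=1-w_{v_k},\qquad w_z=1,\qquad w_\ell=0.
\]
Then $W(w)=1$. A schedule is called \emph{tight} if $w\cdot s=1$. The tight schedules are the elements of $\cF$, $\{z\}$ and $\{\ell,z\}$, while $w\cdot s^\circ=1-2^{-k-1}$. The arrival rates are
\[
\lambda=(1-\eps)\bigl((1-p)\lambda^0+p\one_{\{\ell,z\}}\bigr),\qquad\text{where }\lambda^0=\frac1{n-2}\sum_{s\in\cF}s,
\]
so that $\rho=w\cdot\lambda=1-\eps$. The small constant $p>0$ will be chosen at the end.

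The source of instability is the node $\ell$. It can be served without loss of capacity only together with $z$, which obtains the channel rarely. In the meantime its queue reaches an exponent of order $a$. This is enough to make $s^\circ\cup\{\ell\}$ heavier than all schedules of $\cF$, although it is not tight.

For $y\in[0,1]^U$, extended by $0$ outside the core, define
\[
W_0=\max_{s\in\cF}y\cdot s\le3,\qquad\Gamma=W_0-y\cdot\lambda^0\ge0.
\]
Put also $d_0=1/(600n)$ and $d=a/(48n)\le d_0$.

\begin{lemma}\label{rigid}
One has $|y_i-W_0w_i|\le6n\Gamma$ for all $i\in U$. If $\Gamma\le d_0$ and $\|y\|\ge0.999$, then
\begin{equation}\label{reg}
y_i\ge1/3\ \text{ for }i\in U,\qquad1.4\le y\cdot s\le1.6\ \text{ for }s\in\cF\cup\{s^\circ\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde y=y-W_0w$. Since $\Gamma$ is the average of the nonnegative numbers $-\tilde y\cdot s$, $s\in\cF$, each of them is at most $n\Gamma$. For $i\in P_j$, form the alternating sum of $\tilde y\cdot s$ over the five schedules associated with the edges of $P_j$, starting and ending at $i$. It equals $2\tilde y_i$ if $j=0$, and $2\tilde y_i+\tilde y_{v_{j-1}}$ otherwise. By induction, $|\tilde y_i|\le5n\Gamma$ on all cycles. The pair $\{v_k,v_{k+1}\}$ gives the bound for $v_{k+1}$.

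The coordinates of $w$ on $U$ have minimum $1/4$ and maximum $2/3-2^{-k}/6$. Under the additional assumptions $6n\Gamma\le0.01$, hence $1.48\le W_0\le1.52$, and~\eqref{reg} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thunst}}

Fix $p$ and suppose that the process is ergodic along a sequence $\eps\to0$. In this proof constants may depend on $p$, and the scale is a function of the state:
\[
N=N(q)=2+\sum_{i\in U}q_i,\qquad y_i=\frac{\log(1+q_i)}{\log N(q)},\quad i\in U.
\]
By Proposition~\ref{equil},
\begin{equation}\label{tight}
\P(\sigma\text{ is not tight})\le C\eps,\qquad\limsup_{\eps\to0}\P(\sigma\notin\cF)\le p,\qquad\lim_{\eps\to0}\P(\sigma\in\cF,\ N\le N_0)=0
\end{equation}
for every $N_0$. The main part of the proof consists in showing that
\begin{equation}\label{key}
\lim_{\eps\to0}\P\bigl(\sigma\in\cF,\ y\cdot(\sigma-\lambda^0)<d/2\bigr)=0.
\end{equation}
This will force a function with bounded jumps to have a negative mean drift at equilibrium.

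\medskip\noindent
\emph{Step 1: reduction to a finite time interval.} Fix $s\in\cF$ and a large power $L$ of $2$. Consider the states $(q,s)$ such that $L\le N(q)<2L$ and $y\cdot(s-\lambda^0)<d/2$. They satisfy
\begin{equation}\label{def}
W_0-y\cdot s>\Gamma-d/2.
\end{equation}
Split them into three sets:
\[
\cA_1=\{\Gamma>d_0\},\qquad\cA_2=\{\Gamma\le d_0,\ q_\ell\ge12L^{1.3a}\},\qquad\cA_3=\{\Gamma\le d_0,\ q_\ell<12L^{1.3a}\}.
\]
For the stationary process and any $T\ge1$, relation~\eqref{chern} gives
\begin{equation}\label{transfer}
\P(X\in\cA_j)\le ne^{-T/5}+\frac1T\,\E\int_0^{\zeta_T}\one_{\cA_j}(X(t))\diff t.
\end{equation}
An initial state $x$ contributes only if its queue vector is within distance $3T$ of some $q$ with $(q,s)\in\cA_j$. For each such $x$ we fix one such $q$. In Steps 2 to 5, the quantities $N$, $y$, $W_0$ and $\Gamma$ refer to this $q$, and $\varphi=h(q)$. Before $\zeta_T$, one has $\|Q(t)-q\|\le6T$.

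Since $u(s')\le1/\varphi^{s'}$ in Lemma~\ref{flux}, its conclusion implies, for $s\in\cT$,
\begin{equation}\label{upper}
\frac1T\,\E_x\int_0^\zeta\one_{\{\sigma(t)=s\}}\diff t\le K^{2M}\Bigl(\frac{\varphi^s}{\max_{s'\in\cT}\varphi^{s'}}+\frac{2M\varphi^s}{T\min_{s'\in\cT}\varphi^{s'}}\Bigr).
\end{equation}

\medskip\noindent
\emph{Step 2: the set $\cA_1$.} Take $T=L^{3a}$, $\cT=\cS$, $\zeta=\zeta_T$ and $K=(1+6T)^a$. By~\eqref{def}, $\varphi^s\le N^{a(W_0-d_0/2)}$. As $W_0\le3$ and $M\le8n$, the right-hand side of~\eqref{upper} is at most $CL^{a(48an-d_0/2)}$. The exponent is negative because $a\le10^{-5}n^{-2}$. Thus $\P(X\in\cA_1)\le CL^{-c}$.

\medskip\noindent
\emph{Step 3: the core keeps the channel.} For $\cA_2$ and $\cA_3$, the vector $y$ satisfies~\eqref{reg}, and we shall take $T\le L^{4a/3}$. Then $h(Q_i(t))/\varphi_i\in[1/2,2]$ for $i\in U$ and $t<\zeta_T$. Let $\cT$ be the set of schedules which meet $U$. It is connected, because the complement of $G$ is connected on $U$, and none of its elements contains $z$. Let $\zeta$ be the minimum of $\zeta_T$ and of the time of the first jump from $\cT$ to its complement. We claim that
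\begin{equation}\label{keep}
\P_x(\zeta<\zeta_T)\le CL^{-a/15}.
\end{equation}

To see this, let $F(s')=\prod_{i\in s'\cap U}(24/\varphi_i)$. For $L$ large, this function is at most $24L^{-a/3}$ on $\cT$, and it equals $1$ outside $\cT$. Before $\zeta_T$, the deactivation of a node of the core contributes at most $F/12$ to $\Omega F$, and at most three nodes are active. A possible activation in the core contributes at most $-F/4$. Hence $\Omega F\le0$ at $s'\in\cT$, unless no node of the core can be added to $s'$. In that case $s'\cap U\in\cF\cup\{s^\circ\}$, and $\Omega F\le F\le CL^{-1.4a}$ by~\eqref{reg}. Dynkin's formula, applied between the first entrance into $\cT$ and $\zeta$, bounds the probability in~\eqref{keep} by $C(L^{-a/3}+TL^{-1.4a})$. The claim is proved. We can therefore replace $\zeta_T$ by $\zeta$ in~\eqref{transfer} at a cost $CL^{-a/15}$.

\medskip\noindent
\emph{Step 4: the set $\cA_2$.} Take $T=L^{1.3a}$. Since $q_\ell\ge12T$, inequality~\eqref{upper} holds with $K=2$. By~\eqref{reg}, its second term is at most $CL^{a(1.6-1.3-1/3)}=CL^{-a/30}$. Its first term is at most $CL^{-ad/2}$. If $\Gamma\ge d$, this follows from~\eqref{def}. If $\Gamma<d$, Lemma~\ref{rigid} and the assumption $a\ge6\cdot2^{-k}$ give
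\[
y\cdot s^\circ\ge W_0-3\cdot2^{-k-1}-12nd\ge W_0-a/2.
\]
Moreover $q_\ell\ge N^a$, so that
\[
\varphi^{s^\circ\cup\{\ell\}}\ge N^{a(W_0+a/2)}\ge L^{ad/2}\varphi^s.
\]
Consequently, $\P(X\in\cA_2)\le CL^{-c}$.

\medskip\noindent
\emph{Step 5: the set $\cA_3$.} Take $T=L^{4a/3}$ and $B=\lceil12L^{1.3a}\rceil$. The drift of $(B-Q_\ell(t))^+$ is at most $\sigma_\ell(t)-\lambda_\ell\one_{\{Q_\ell(t)<B\}}$. Dynkin's formula, again between the first entrance into $\cT$ and $\zeta$, gives
\[
\lambda_\ell\,\E_x\int_0^\zeta\one_{\{\sigma(t)\in\cT,\,Q_\ell(t)<B\}}\diff t\le B+\E_x\int_0^\zeta\one_{\{\sigma(t)\in\cT,\,\sigma_\ell(t)=1\}}\diff t.
\]
A schedule of $\cT$ which contains $\ell$ is not tight, and $L/2\le N(Q(t))<4L$ before $\zeta$. Integrating with respect to the invariant distribution, we obtain
\[
\P(X\in\cA_3)\le CL^{-c}+C\,\P\bigl(\sigma\text{ is not tight},\ L/2\le N(Q)<4L\bigr).
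\]

Let $N_0$ be a large power of $2$. Sum the three estimates over $s\in\cF$ and over the powers of two $L\ge N_0$. By~\eqref{tight}, the upper limit of the probability in~\eqref{key} is at most $CN_0^{-c}$. Letting $N_0$ go to infinity proves~\eqref{key}.

\medskip\noindent
\emph{Step 6: the contradiction.} Let $f(q)=\sum_{i\in U}\log(q_i!)/\log N(q)$. The numerator is at most $N\log N$. Hence an arrival at $i\in U$ changes $f$ by $y_i+O(1/\log N)$, and a departure changes it by $-y_i+O(1/\log N)$. Since $y_i=0$ when $q_i=0$, there is an absolute constant $C_0$ such that
\[
\bigl|\Omega f(q,s')+y\cdot(s'-\lambda)\bigr|\le C_0n/\log N
\]
for every state $(q,s')$. By~\eqref{zero} and~\eqref{tight},
\[
\limsup_{\eps\to0}\E\bigl(y\cdot(\sigma-\lambda)\bigr)\le C_0np/\log2.
\]
On the other hand, $\lambda\le\lambda^0$ on $U$ and $y\cdot(\sigma-\lambda^0)\ge-3$. Relations~\eqref{tight} and~\eqref{key} thus give
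\[
\liminf_{\eps\to0}\E\bigl(y\cdot(\sigma-\lambda)\bigr)\ge(1-p)d/2-3p.
\]
Since $d$ does not depend on $p$, these two bounds are incompatible when $p$ is small enough. For such a $p$, the process is not ergodic for any sufficiently small $\eps>0$. Theorem~\ref{thunst} is proved.\qed

\end{document}
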